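\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal{D}_R}
\newcommand{\Gnan}{\mathcal{G}(N;\alpha,\nu)}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof that hyperbolic random graphs are ultrasmall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdullah, Bode and Fountoulakis determined the typical distance in the hyperbolic random graph on $N$ vertices when the degree exponent lies between $2$ and $3$: two random vertices that are connected are at distance $(2\tau+o(1))\log\log N$, for an explicit constant $\tau$. We give a short proof from first principles. The upper bound holds because a fixed sequence of regions around a vertex is occupied, and the lower bound because a slightly different sequence is empty. No exploration process or Poisson approximation is needed. The proof also shows that the error term is bounded in probability.
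\end{abstract}

\section{Introduction}

Milgram's experiment~\cite{Milgram} suggested that a large social network can be crossed in very few steps. In random graphs whose degrees follow a power law with exponent between $2$ and $3$, this effect takes an extreme form. Such graphs tend to be \emph{ultrasmall}, meaning that typical distances have order $\log\log N$, where $N$ is the number of vertices. This was proved for graphs with given expected degrees by Chung and Lu~\cite{CL}, for a Poissonian variant by Norros and Reittu~\cite{NR}, and for the configuration model by van der Hofstad, Hooghiemstra and Znamenski~\cite{HHZ}.

Those models are locally tree-like, whereas real networks have many triangles. Abdullah, Bode and Fountoulakis~\cite{ABF} showed that the same asymptotics hold in a model with clustering, the hyperbolic random graph of Krioukov et al.~\cite{KPKVB}. The purpose of this paper is to give a simpler proof of their main theorem.

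\subsection{The hyperbolic model}

Fix $\alpha,\nu>0$ and define $R$ by $N=\nu e^{R/2}$. Let $\D$ be a disk of radius $R$ in the hyperbolic plane of curvature $-1$, with polar coordinates about its centre. The vertices of $\Gnan$ are $N$ independent random points of $\D$. Each has a uniform angle and, independently of the angle, a radius $r$ with
\begin{equation}\label{eq:radius}
\P(r\le\rho)=\frac{\cosh(\alpha\rho)-1}{\cosh(\alpha R)-1},\qquad 0\le\rho\le R.
\end{equation}
Two vertices are adjacent when their hyperbolic distance $d_H$ is at most $R$.

\subsubsection*{Notation}
We write $d_G$ for graph distance, and \emph{a.a.s.} means with probability tending to $1$ as $N\to\infty$. Logarithms are natural, implied constants depend only on $\alpha$ and $\nu$, and $N$ is always taken to be sufficiently large. Throughout, $1/2<\alpha<1$ and
\[
\gamma:=2\alpha-1\in(0,1),\qquad \tau:=\frac1{\log(1/\gamma)},\qquad n:=e^{R/2}=\frac N\nu .
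\]

\subsubsection*{Some facts about $\Gnan$}
The degrees follow a power law with exponent $2\alpha+1$, and the clustering coefficient stays bounded away from zero~\cite{GPP}. In our range of $\alpha$ there is a.a.s.\ a component of linear size~\cite{BFM}, so two random vertices are connected with probability bounded away from zero. These facts are background and are not used below.

\subsection{Results}

\begin{theorem}\label{thm:main}
Let $1/2<\alpha<1$ and $\nu>0$, and let $u,v$ be a uniformly random pair of distinct vertices of $\Gnan$. For every function $\omega=\omega(N)\to\infty$, a.a.s.\ either $d_G(u,v)=\infty$ or
\[
\bigl|d_G(u,v)-2\tau\log R\bigr|\le\omega .
\]
\end{theorem}

Theorem~1.1 of~\cite{ABF} states that, for each $\zeta>0$, a.a.s.\ either $d_G(u,v)=\infty$ or $|d_G(u,v)/\log R-2\tau|<\zeta$. It follows by taking $\omega=\frac{\zeta}{2}\log R$. Bounded fluctuations are known for the configuration model~\cite{HHZ}, but we have not found them stated for $\Gnan$.

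The earlier proofs reveal the graph in stages. In~\cite{ABF} a path towards the centre is grown one vertex at a time, and the lower bound comes from a breadth exploration process. This calls for Poissonisation, Palm distributions, stochastic domination and a record of the area already exposed. Bringmann, Keusch and Lengler~\cite{BKLdist} determined the average distance in a much wider class of models. They combine a greedy path with a ``bulk lemma'' on neighbourhoods consisting of low-weight vertices. For scale-free percolation, van der Hofstad and Komj\'athy~\cite{HK} use a boxing construction and dominating branching random walks. Related results on spatial graphs are in~\cite{GGM,KL}. Our argument is special to a threshold rule in one angular dimension and does not replace these more general results.

The idea is as follows. We view the vertices as weighted points on a circle, where weights $a$ and $b$ are joined up to a distance of order $ab$. The expected number of vertices of weight at least $b$ within distance $ab$ of $u$ has order $ab^{-\gamma}$. This is constant when $a$ and $b$ are consecutive terms of the sequence $\exp(\gamma^{-k})$. If we multiply the $k$th term by $e^{k}$, the corresponding regions are all occupied for large $k$, which gives the upper bound. If we divide it by $e^{k}$, they are all empty for large $k$, which gives the lower bound. Either sequence reaches a power of $n$ after $\tau\log R+O(1)$ steps. Every region is determined by the position of $u$ or of $v$ alone, so union bounds and Markov's inequality suffice.

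Several ingredients are borrowed. The description by weights on a circle is standard~\cite{KPKVB,BKLgirg,FM}. Climbing through layers of doubly exponentially growing weight goes back at least to~\cite{CL,NR}, and fixed boxes serve this purpose in~\cite{HK,KL}. The idea of catching a path from $u$ with one heavy vertex on each side of $u$ is from~\cite{ABF}; see also the crossing lemma in~\cite{FM}. Step-dependent thresholds in the lower bound appear in~\cite{ABF} and in the truncated first moment method of Dereich, M\"onch and M\"orters~\cite{DMM}, which also has a bounded error term. We count only the last vertex of a path that breaks a threshold, which avoids both exploring and summing over paths.

Section~\ref{sec:prelim} contains two elementary estimates. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. The only geometry we quote is the hyperbolic law of cosines.

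\section{Preliminary results}\label{sec:prelim}

To a point $p\in\D$ with polar coordinates $(r,\theta)$ we assign the \emph{weight}
\[
w_p:=e^{(R-r)/2}\in[1,n]
\]
and the \emph{position} $n\theta$ on a circle of length $2\pi n$. Let $\Delta(p,q)$ be the distance along this circle between the positions of $p$ and $q$. We say that a point lies in an arc if its position does. The position of a vertex is uniform and independent of its weight.

By exchangeability we may take $u$ and $v$ to be the first two of the $N$ sampled points. Given $u$, the other $N-1$ vertices are then independent and have their original law.

\subsection{Geometric properties of $\D$}

\begin{lemma}\label{lem:edge}
For all $p,q\in\D$,
\[
\Delta(p,q)\le w_pw_q\quad\Longrightarrow\quad d_H(p,q)\le R\quad\Longrightarrow\quad\Delta(p,q)\le5w_pw_q .
\]
\end{lemma}

\begin{proof}
Let $r\ge s$ be the two radii and let $\theta=\Delta(p,q)/n\in[0,\pi]$ be the angle between the points. Note that $w_pw_q/n=e^{(R-r-s)/2}$. The law of cosines can be written as
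\begin{align*}
\cosh d_H(p,q)&=\cosh(r-s)+2\sinh r\,\sinh s\,\sin^2(\theta/2)\\
&=\cosh(r-s)\cos^2(\theta/2)+\cosh(r+s)\sin^2(\theta/2).
\end{align*}
If $d_H(p,q)\le R$, the second line gives $e^R\ge\frac12e^{r+s}(\theta/\pi)^2$. Since $\pi\sqrt2<5$, this proves the second implication.

If $\Delta(p,q)\le w_pw_q$, then $\theta^2e^{r+s}\le e^R$. Using $2\sinh r\le e^r$ and $\sinh s\le e^s(1-e^{-s})$, and then $e^{s-R}\le1\le e^R/2$, we get
\begin{align*}
2\sinh r\,\sinh s\,\sin^2(\theta/2)&\le\tfrac14e^R(1-e^{-s})\\
&\le\tfrac12(e^R-e^{s-R})(1-e^{-s})=\cosh R-\cosh(R-s).
\end{align*}
As $0\le r-s\le R-s$, the first line of the law of cosines now gives $d_H(p,q)\le R$.
\end{proof}

The \emph{core} is the set of vertices of weight at least $\sqrt n$. These have radius at most $R/2$, so they form a clique by the triangle inequality.

\subsection{Properties of the weights}

\begin{lemma}\label{lem:weight}
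Let $w$ be the weight of a vertex. For all $x\ge1$,
\[
\P(w\ge x)\le x^{-2\alpha}\qquad\text{and}\qquad\E\bigl[w\mathbf 1_{\{w\ge x\}}\bigr]\le(1+1/\gamma)\,x^{-\gamma}.
\]
Moreover, $\P(w\ge x)\ge\frac12x^{-2\alpha}$ for $1\le x\le\sqrt n$.
\end{lemma}

\begin{proof}
We may assume that $x\le n$. Put $\rho=R-2\log x$. By~\eqref{eq:radius} and the identity $\cosh t-1=\frac12e^t(1-e^{-t})^2$,
\[
\P(w\ge x)=x^{-2\alpha}\left(\frac{1-e^{-\alpha\rho}}{1-e^{-\alpha R}}\right)^2 .
\]
The last factor is at most $1$. If $x\le\sqrt n$ then $\rho\ge R/2$, and the factor is at least $1/2$. The bound on the expectation follows from $\E[w\mathbf 1_{\{w\ge x\}}]=x\,\P(w\ge x)+\int_x^\infty\P(w\ge y)\,dy$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: upper bound}\label{sec:upper}

Decreasing $\omega$ only strengthens the theorem, so assume that $\omega\le\log R$. For $k\ge0$ let
\[
a_k:=\min\bigl\{\exp(\gamma^{-k}+k),\ \sqrt n\bigr\},
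\]
and let $m$ be the first index with $a_m=\sqrt n$. Since $\sqrt n=e^{R/4}$, and $\gamma^{-k}\ge R$ once $k\ge\tau\log R$, we have $m\le\tau\log R+1$. Let $K$ be the last index with $a_K\le\omega^{1/3}$. Then $K<m$ and $K\to\infty$, and hence $a_K\ge10a_{K-1}$.

For $K\le k\le m$, consider the arc of length $a_{k-1}a_k\le n$ that starts at $u$ and runs anticlockwise. Let $B_k^+$ be the set of points of weight at least $a_k$ in this arc. Define $B_k^-$ in the same way with the clockwise arc.

\begin{lemma}\label{lem:occupied}
A.a.s.\ each of the sets $B_k^+$ and $B_k^-$, for $K\le k\le m$, contains a vertex.
\end{lemma}

\begin{proof}
For these $k$ we have $a_{k-1}=\exp(\gamma^{-(k-1)}+k-1)$ and $a_k^\gamma\le\exp(\gamma^{-(k-1)}+\gamma k)$. Given $u$, Lemma~\ref{lem:weight} shows that each other vertex falls in $B_k^+$ with probability at least
\[
\frac{a_{k-1}a_k}{2\pi n}\cdot\frac{a_k^{-2\alpha}}2=\frac{a_{k-1}a_k^{-\gamma}}{4\pi n}\ge\frac{e^{(1-\gamma)k-1}}{4\pi n}.
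\]
Thus $B_k^+$ is empty with probability at most $\exp(-ce^{(1-\gamma)k})$, where $c=c(\nu)>0$, and so is $B_k^-$. The sum of these bounds over $k\ge K$ tends to $0$.
\end{proof}

On this event, choose vertices $z_k^\pm\in B_k^\pm$. For $K\le k<m$, both $z_k^+$ and $z_{k+1}^+$ lie in an arc of length $a_ka_{k+1}$, and the product of their weights is at least $a_ka_{k+1}$. By Lemma~\ref{lem:edge} they are equal or adjacent. As $z_m^+$ is in the core, $z_K^+$ is within graph distance $m$ of the core. The same holds for $z_K^-$.

It remains to show that a path from $u$ to $v$ soon meets a neighbour of one of these two vertices.

\begin{lemma}\label{lem:catch}
A.a.s.\ either $d_G(u,v)=\infty$ or $u$ is within graph distance $\omega+1+m$ of the core.
\end{lemma}

\begin{proof}
Let $J$ be the arc of length $2a_{K-1}a_K\le2\omega^{2/3}$ centred at $u$. Each other vertex lies in $J$ with probability $O(\omega^{2/3}/N)$. So a.a.s.\ $v$ is not in $J$ and, by Markov's inequality, $J$ contains at most $\omega$ vertices. Assume this and the event of Lemma~\ref{lem:occupied}. The rest of the proof is deterministic.

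Let $I\subseteq J$ be the closed arc from $z_K^-$ to $z_K^+$; it contains $u$. Suppose that there is a path from $u$ to $v$. Let $y'$ be its first vertex outside $I$, and let $y$ be the preceding one. The vertices before $y'$ are distinct and lie in $J$, so $y$ and $y'$ are both within graph distance $\omega$ of $u$.

A shortest arc from $y$ to $y'$ contains an endpoint of $I$. Let $z\in\{z_K^-,z_K^+\}$ be the corresponding vertex, so that $w_z\ge a_K$. If $w_z\ge5w_y$, then Lemma~\ref{lem:edge}, applied to the edge $yy'$, gives
\[
\Delta(z,y')\le\Delta(y,y')\le5w_yw_{y'}\le w_zw_{y'}.
\]
If $w_z<5w_y$, then, because $z$ and $y$ lie in $J$,
\[
\Delta(z,y)\le2a_{K-1}a_K\le a_K^2/5\le w_zw_y .
\]
By Lemma~\ref{lem:edge}, $z$ is equal or adjacent to one of $y,y'$. Hence $d_G(u,z)\le\omega+1$, and $z$ is within graph distance $m$ of the core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: upper bound]
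By symmetry, Lemma~\ref{lem:catch} also holds with $u$ and $v$ exchanged. Since the core is a clique, a.a.s.\ either $d_G(u,v)=\infty$ or
\[
d_G(u,v)\le2(\omega+1+m)+1\le2\tau\log R+2\omega+5 .
\]
Applying this with $\omega/3$ in place of $\omega$ gives the upper bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: lower bound}\label{sec:lower}

We now change the sign of the correction term. Let
\[
b_k:=\exp(\gamma^{-k}-k)\qquad\text{and}\qquad L:=\lfloor\omega/4\rfloor .
\]
Since $L\to\infty$, we have $b_L\to\infty$, and $b_k$ is increasing for $k\ge L$.

\begin{lemma}\label{lem:light}
A.a.s., for all integers $j\ge0$, every vertex within graph distance $j$ of $u$ has weight less than $b_{L+j}$.
\end{lemma}

\begin{proof}
For $k>L$ let
\[
F_k:=\bigl\{p\in\D:\ w_p\ge b_k,\ \ \Delta(u,p)\le5k\,b_{k-1}w_p\bigr\}.
\]
Given $u$, another vertex of weight $w$ satisfies the second condition with probability at most $5kb_{k-1}w/(\pi n)$. By Lemma~\ref{lem:weight}, the expected number of vertices other than $u$ in $F_k$ is therefore at most
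\[
N\cdot\frac{5kb_{k-1}}{\pi n}\,\E\bigl[w\mathbf 1_{\{w\ge b_k\}}\bigr]=O\bigl(k\,b_{k-1}b_k^{-\gamma}\bigr)=O\bigl(ke^{-(1-\gamma)k}\bigr).
\]
The sum over $k>L$ tends to $0$, and so does $\P(w_u\ge b_L)$. Thus a.a.s.\ $w_u<b_L$ and no vertex other than $u$ lies in any $F_k$.

On this event we use induction on $j$, the case $j=0$ being the bound on $w_u$. Let $j\ge1$ and $k=L+j$, and suppose that some vertex $z$ has $d_G(u,z)\le j$ and $w_z\ge b_k$. Then $z\ne u$. By the induction hypothesis, all other vertices on a shortest path from $u$ to $z$ have weight less than $b_{k-1}\le w_z$. By Lemma~\ref{lem:edge}, every edge $yy'$ of this path satisfies $\Delta(y,y')\le5b_{k-1}w_z$. There are at most $k$ edges, so $z\in F_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: lower bound]
Let $\ell:=\lfloor\tau\log(R/6)\rfloor$, so that $b_\ell\le\exp(\gamma^{-\ell})\le e^{R/6}=n^{1/3}$. A.a.s.\ the conclusion of Lemma~\ref{lem:light} holds for both $u$ and $v$. Suppose that in addition $d_G(u,v)\le2(\ell-L)$. Every vertex on a shortest path from $u$ to $v$ is then within graph distance $\ell-L$ of one of its ends, and so has weight less than $n^{1/3}$. Summing Lemma~\ref{lem:edge} along the path gives
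\[
\Delta(u,v)\le2\ell\cdot5n^{2/3}=o(n).
\]
This has probability $o(1)$, because $\Delta(u,v)$ is uniform on $[0,\pi n]$. Hence a.a.s.
\[
d_G(u,v)>2(\ell-L)\ge2\tau\log R-\omega/2-O(1)\ge2\tau\log R-\omega .\qedhere
\]
\end{proof}

\end{document}
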